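\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\bfi}{\boldsymbol{i}}
\newcommand{\bfj}{\boldsymbol{j}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\hX}{\hat X}
\newcommand{\oF}{\overline F}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Exponential tails for maxima on trees:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the endogenous solution of the high-order Lindley equation
\[
W\stackrel{\mathcal D}{=}\max\Big\{Y,\ \sup_{1\le i\le N}(X_i+W_i)\Big\},
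\]
that is, the all-time maximum of a perturbed branching random walk. Under a moment condition on $Y$, which we show to be sharp, we characterize the laws of $(N,\{X_i\})$ for which $P(W>t)\sim He^{-\alpha t}$ with $0<H<\infty$. The criterion consists of the Cram\'er--Lundberg equation, a nonnegative drift along the spine, and one moment of $D=\sum_i e^{\alpha X_i}$. That moment is $E[D\log^+D]$ for positive drift and $E[D(\log^+D)^2]$ for zero drift and finite variance, and infinite variance is covered as well. A single formula gives $H$ in all cases. When the moment of $D$ is infinite, but the steps and the perturbations have light right tails, we still find the tail of $W$ up to asymptotic equivalence, in terms of a truncated Cram\'er--Lundberg equation.
\end{abstract}

\section{Introduction}

The high-order Lindley equation
\begin{equation}\label{eq:Lindley}
W\stackrel{\mathcal D}{=}\max\Big\{Y,\ \sup_{1\le i\le N}(X_i+W_i)\Big\},
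\end{equation}
in which $W_1,W_2,\dots$ are independent copies of $W$, independent also of $(N,Y,\{X_i\})$, extends to trees the equation for the waiting time in a single-server queue. It arises for queueing networks with synchronization \cite{KKS} and for branching random walks \cite{Big}. In the variables $R=e^W$, $Q=e^Y$ and $C_i=e^{X_i}$ it becomes
\begin{equation}\label{eq:Max}
R\stackrel{\mathcal D}{=}Q\vee\bigvee_{i=1}^N C_iR_i .
\end{equation}
We are concerned with the minimal solution, usually called the endogenous one, and ask when it obeys the Cram\'er--Lundberg law
\begin{equation}\label{eq:CL}
P(W>t)\sim He^{-\alpha t},\qquad t\to\infty,\qquad 0<H<\infty .
\end{equation}

Write $D=\sum_iC_i^\alpha$ and $\mu=E[\sum_iC_i^\alpha\log C_i]$. The known sufficient conditions start from $E[D]=1$ and fall into two groups. In the regular case $0<\mu<\infty$, Jelenkovi\'c and Olvera-Cravioto \cite{JO} proved \eqref{eq:CL} by implicit renewal theory. For the positivity of $H$ they require $E[(\sum_iC_i)^\alpha]<\infty$ if $\alpha>1$, and a similar power moment if $\alpha\le1$. Basrak, Conroy, Olvera-Cravioto and Palmowski \cite[Theorem 3.1]{BCOP} found a representation of $H$ in terms of a spine. They assume that $E[Q^\alpha]<\infty$, that $D>0$ a.s., that $E[\sum_iC_i^\beta]<1$ for some $\beta<\alpha$, and that $E[D\log^+(Q^\alpha\vee D)]<\infty$, and they obtain $H>0$ from the power moments of \cite{JO}. Chen, de Raph\'elis and Ma \cite{CRM} describe the whole tree near its maximum, again under power moments. For a subcritical tree with displacements independent of $N$ and no perturbations, Hou and Zhang \cite{HZ} reduced the hypothesis of Neuman and Zheng \cite{NZ} to $E[N\log^+N]<\infty$. They note that this is optimal for constant displacements, by the classical result of \cite{HSV}; see also the discussion in \cite{FH}.

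In the boundary case $\mu=0$, Madaule \cite{Mad} proved \eqref{eq:CL} for $Q\equiv1$, assuming that the spine has finite variance and that moment conditions including $E[D(\log^+D)^2]<\infty$ hold. Ma\'slanka \cite{Mas} allowed perturbations, under power moments.

This paper has two goals. The first is to replace these sufficient conditions by a necessary and sufficient one, with no a priori restriction on the drift, the variance or the offspring law. Theorem~\ref{T.Main} does so. Theorem~\ref{T.Sharp} identifies the sharp condition on $Q$ and extends the representation of \cite{BCOP} to the boundary case. The second goal is to find the tail of $W$ when the criterion fails. Theorem~\ref{T.Exact} shows that, if $Q$ and the $C_i$ have slightly more than $\alpha$ moments, then $R$ is regularly varying of index $-\alpha$ with no further condition on $D$. It also determines the slowly varying factor up to a constant.

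Several of our tools come from earlier work. Treating $e^{\alpha t}P(W>t)$ as the solution of a Poisson equation for a random walk is the method of Durrett and Liggett \cite{DL} and Goldie \cite{Gol}, applied to maxima in \cite{JO,Mas,HZ}. Necessary moment conditions were read off the nonlinear term of such an equation by Buraczewski, Iksanov and Mallein \cite{BIM} in their study of the derivative martingale, for which the analogue of our criterion in finite variance is due to Chen \cite{Chen}. The reduction to ladder lines is borrowed from the theory of the smoothing transform \cite{BK,ABM}. We add a thinning argument, which gives positivity without any second moment, and a linearization of the equation around the solution of an ordinary differential equation.

Section~\ref{S.WBP} introduces the tree and the random walk along its spine. Section~\ref{S.Main} contains the criterion, and Section~\ref{S.Beyond} the asymptotics beyond it, with examples. All proofs are in Section~\ref{S.Proofs}.

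\section{The weighted branching process}\label{S.WBP}

Let $\boldsymbol\psi=(N,Q,C_1,C_2,\dots)$ be a random vector with $N\in\{0,1,\dots,\infty\}$ and $Q,C_i\in[0,\infty)$. Its coordinates may depend on each other in any way. Attach an independent copy $(N_{\bfi},Q_{\bfi},C_{(\bfi,1)},C_{(\bfi,2)},\dots)$ to each finite sequence $\bfi$ of positive integers. The tree $\mathcal T$ has root $\emptyset$, and the children of $\bfi$ are the $(\bfi,j)$ with $j\le N_{\bfi}$ and $C_{(\bfi,j)}>0$. Sums and products over $i$ always run over the children of the root. We write $|\bfi|$ for the generation of $\bfi$, $\bfi|k$ for its ancestor in generation $k$, and $A_n$ for the $n$th generation. The weights are $\Pi_\emptyset=1$ and $\Pi_{(\bfi,j)}=\Pi_{\bfi}C_{(\bfi,j)}$, and we set $S_{\bfi}=\log\Pi_{\bfi}$ and $Y_{\bfi}=\log Q_{\bfi}$.

\subsection{The high-order Lindley equation}

The endogenous solutions of \eqref{eq:Max} and \eqref{eq:Lindley} are
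\[
R=\sup_{\bfi\in\mathcal T}\Pi_{\bfi}Q_{\bfi},\qquad W=\log R=\sup_{\bfi\in\mathcal T}(S_{\bfi}+Y_{\bfi}).
\]
We do not assume that they are finite. From now on $R_n$ denotes the supremum of $\Pi_{\bfi}Q_{\bfi}$ over $|\bfi|\le n$. For $\alpha>0$ put
\[
D=\sum_iC_i^\alpha,\qquad \eta(dx)=E\Big[\sum_iC_i^\alpha1(X_i\in dx)\Big].
\]
Throughout the paper we assume that $P(Q>0)>0$ and that $\eta$ is non-arithmetic, that is, not concentrated on $d\mathbb Z$ for any $d>0$. The latter property does not depend on $\alpha$.

\subsection{The random walk along the spine}

Suppose that $E[D]=1$. Under $\tP$, let $V_0=0,V_1,V_2,\dots$ be a random walk whose generic increment $\hX$ has law $\eta$. This is the walk along the spine in \cite{BCOP}, and $\mu=\tE[\hX]$ whenever the mean exists. We need only the many-to-one formula \cite[Theorem 1.1]{Shi}: for measurable $\varphi\ge0$,
\begin{equation}\label{eq:MTO}
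E\Big[\sum_{\bfi\in A_n}e^{\alpha S_{\bfi}}\varphi(S_{\bfi|1},\dots,S_{\bfi|n})\Big]=\tE[\varphi(V_1,\dots,V_n)].
\end{equation}

Let $T_t=\inf\{n\ge0:V_n>t\}$. Let $\eta_+$ be the possibly defective law of the ladder height $V_{T_0}$, and $U_+=\sum_{n\ge0}\eta_+^{*n}$ its renewal measure. Write $\mu_+$ for the mean of $\eta_+$, with $\mu_+=\infty$ in the defective case. Finally, let
\[
U(dy)=\sum_{n\ge0}\tP(n<T_0,\,-V_n\in dy),\qquad U(x)=U([0,x]).
\]
By duality \cite[Chapter XII]{Fel}, $U$ is the renewal measure of the weak descending ladder heights. Hence $U(x)$ is nondecreasing and subadditive, and $1\le U(x)\le U(1)(1+x)$. Decomposing according to the last step gives
\begin{equation}\label{eq:WH}
\eta_+(x,\infty)=\int\eta(x+y,\infty)\,U(dy),\qquad x\ge0.
\end{equation}
If $\eta_+$ is proper, it is non-arithmetic along with $\eta$ \cite[Chapter VIII]{Asm}.

Our results are phrased in terms of two conditions, one on the weights and one on the perturbations.

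\begin{assum}\label{A.D}
$\limsup_nV_n=\infty$ $\tP$-a.s., and $E[D\log^+D\;U(\log^+D)]<\infty$.
\end{assum}

\begin{assum}\label{A.Q}
$E[Q^\alpha U(\log^+Q)]<\infty$.
\end{assum}

The function $U$ can be replaced by an explicit one. When $\tE|\hX|<\infty$ and $\mu\ge0$, define
\[
J(x)=\Big(\mu+\tE\big[\hX^-\min(1,\hX^-/x)\big]\Big)^{-1},\quad x>0,\qquad J(0)=J(0+).
\]
We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.

\begin{lemma}\label{L.Explicit}
Let $E[D]=1$. Assumption~\ref{A.D} holds if and only if
\begin{equation}\label{eq:Crit}
\tE|\hX|<\infty,\qquad \mu\ge0,\qquad E[D\log^+D\;J(\log^+D)]<\infty .
\end{equation}
In that case $\mu_+<\infty$ and $U\asymp J$ on $[0,\infty)$.
\end{lemma}

\section{Main results}\label{S.Main}

Our first theorem does not assume that $\alpha$ solves the Cram\'er--Lundberg equation. That is part of the conclusion.

\begin{theo}\label{T.Main}
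Let $\alpha>0$ and $E[Q^\alpha\log^+Q]<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P(W>t)\asymp e^{-\alpha t}$ for $t\ge0$.
\item $P(W>t)\sim He^{-\alpha t}$ as $t\to\infty$, for some $H\in(0,\infty)$.
\item $E[D]=1$ and \eqref{eq:Crit} holds.
\end{enumerate}
\end{theo}

The next theorem gives the exact requirement on $Q$, and the value of the constant.

\begin{theo}\label{T.Sharp}
Let $E[D]=1$.
\begin{enumerate}[(a)]
\item Under Assumption~\ref{A.Q}, the limit $H=\lim_{t\to\infty}e^{\alpha t}P(W>t)$ exists and is finite. It is positive if and only if Assumption~\ref{A.D} holds.
\item If Assumption~\ref{A.D} holds and Assumption~\ref{A.Q} fails, then $e^{\alpha t}P(W>t)\to\infty$.
\item If Assumption~\ref{A.Q} holds and $\mu_+<\infty$, then
\[
H=\lim_{n\to\infty}\frac{E[R_n^\alpha]}{\alpha\,\tE[\max_{k\le n}V_k]} .
\]
If moreover $\mu>0$, then $E[R_n^\alpha-R_{n-1}^\alpha]/(\alpha\mu)$ decreases to $H$.
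\end{enumerate}
\end{theo}

Thus, when $E[D]=1$, any two of \eqref{eq:CL}, Assumption~\ref{A.D} and Assumption~\ref{A.Q} imply the third. Example~\ref{Ex.Comp} shows that \eqref{eq:CL} alone implies neither assumption. By Lemma~\ref{L.Explicit}, the two assumptions together take the following form in the main cases.
\[
\begin{array}{l|l|l}
\text{walk along the spine}&\text{weights}&\text{perturbations}\\ \hline
0<\mu<\infty& E[D\log^+D]<\infty& E[Q^\alpha]<\infty\\
\mu=0,\ \tE[(\hX^-)^2]<\infty& E[D(\log^+D)^2]<\infty& E[Q^\alpha\log^+Q]<\infty\\
\mu=0,\ \tP(\hX<-x)\asymp x^{-a},\ 1<a<2& E[D(\log^+D)^a]<\infty& E[Q^\alpha(\log^+Q)^{a-1}]<\infty
\end{array}
\]

\begin{remark}
Let $\prec$ be the length-lexicographic order. After undoing the change of measure, the $m$th term in the formula for $H$ in \cite[Theorem 3.1]{BCOP} becomes
\[
\frac1{\alpha\mu}E\Big[\sum_{\bfi\in A_m}\Big((\Pi_{\bfi}Q_{\bfi})^\alpha-\sup_{\bfj\prec\bfi}(\Pi_{\bfj}Q_{\bfj})^\alpha\Big)^+\Big],
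\]
which telescopes to $E[R_m^\alpha-R_{m-1}^\alpha]/(\alpha\mu)$. So that formula needs only $E[D]=1$, $0<\mu<\infty$ and $E[Q^\alpha]<\infty$. Furthermore, the basic hypotheses of \cite{BCOP} imply Assumptions~\ref{A.D} and \ref{A.Q}. The power moments imposed there to get $H>0$ can therefore be dropped, both from their theorem and from their bound on the relative error of the importance sampler. The second row of the table shows that Madaule's condition on $D$ is necessary, and the third row lies outside the results quoted in the introduction.
\end{remark}

\section{The tail beyond the criterion}\label{S.Beyond}

If the moment of $D$ in Assumption~\ref{A.D} is infinite, Theorem~\ref{T.Sharp} says only that $H=0$. We now find the true order of the tail under the following hypothesis, which puts no further restriction on $D$.

\begin{assum}\label{A.Light}
$E[D]=1$, $\mu\ge0$, and $E[Q^{\alpha+\epsilon}+\sum_iC_i^{\alpha+\epsilon}]<\infty$ for some $\epsilon>0$.
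\end{assum}

The idea is that a family with $D$ much larger than $1/P(W>t)$ contributes much less to $P(W>t)$ than the first moment suggests. We discard such families and consider the \emph{truncated Cram\'er--Lundberg equation}
\begin{equation}\label{eq:Trunc}
E\Big[1(D\le e^u)\sum_iC_i^{\lambda}\Big]=1 .
\end{equation}
For $\mu=0$ we apply this to an embedded tree. Let $\mathcal B$ be the set of nodes $\bfi$ with $S_{\bfi|k}\le0$ for all $k\le|\bfi|$, and let $\mathcal L$ be the set of nodes outside $\mathcal B$ whose parent is in $\mathcal B$. The \emph{ladder vector} $\boldsymbol\psi^*$ has weights $(\Pi_{\bfi})_{\bfi\in\mathcal L}$ and perturbation $Q^*=\sup_{\bfi\in\mathcal B}\Pi_{\bfi}Q_{\bfi}$.

\begin{theo}\label{T.Exact}
Let Assumption~\ref{A.Light} hold.
\begin{enumerate}[(a)]
\item Suppose that $E[\sum_iC_i^\beta]<1$ for some $\beta\in(0,\alpha)$. Then there is $u_0\geq 0$ such that \eqref{eq:Trunc} has a unique root $\lambda(u)\ge\alpha$ for each $u\ge u_0$, and $\lambda(u)\downarrow\alpha$ as $u\to\infty$. If $\ell(t)$ is defined by
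\[
\int_{u_0}^{\ell(t)}\frac{du}{\lambda(u)}=t,
\]
then $P(W>t)\sim c\,e^{-\ell(t)}$ for some $c\in(0,\infty)$.
\item In all cases, including $\mu=0$, the conclusions of (a) hold when \eqref{eq:Trunc} is formed with $\boldsymbol\psi^*$ in place of $\boldsymbol\psi$.
\end{enumerate}
In particular, $P(R>x)$ is regularly varying with index $-\alpha$.
\end{theo}

In the setting of (a), the correction can be expanded in terms of $I(t)=E[D\min(\log^+D,t)]$.

\begin{cor}\label{C.Expand}
Assume the hypotheses of Theorem~\ref{T.Exact}(a). If $E[D\log^+D]=\infty$, then
\[
\log\big(e^{\alpha t}P(W>t)\big)\sim-\frac{I(\alpha t)}{\alpha\mu}.
\]
If $E[D(\log^+D)^p]<\infty$ for some $p>1/2$, then for some $c'\in(0,\infty)$,
\[
P(W>t)\sim c'\exp\Big(-\alpha t-\frac{I(\alpha t)}{\alpha\mu}\Big).
\]
\end{cor}

We do not have such an expansion for $\mu=0$, where the answer remains expressed through the ladder vector. Nor do we determine the order of the tail when $H=0$ and Assumption~\ref{A.Light} fails.

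\subsection{Examples}

\begin{example}[A polynomial correction]
Let $C_i\equiv C$ be independent of $N$, with $P(N=n)$ proportional to $(n\log n)^{-2}$ for $n\ge2$, and suppose that the hypotheses of Theorem~\ref{T.Exact}(a) hold. Then $E[N;N>e^u]/E[N]=\zeta/u+O(u^{-2})$ for some $\zeta>0$. Since $D=NC^\alpha$ and $\hX$ has exponential moments, $E[D;D>e^u]$ has the same expansion. Corollary~\ref{C.Expand} gives
\[
P(W>t)\sim c''\,t^{-\zeta/(\alpha\mu)}e^{-\alpha t}.
\]
\end{example}

\begin{example}[Both assumptions fail]\label{Ex.Comp}
Take $\alpha=1$, let $\eta$ be a non-arithmetic law on $(0,\infty)$ with infinite mean, and put $p=\tE[e^{-\hX}]$. With probability $p$, let $N=1$ and $Q=0$, and let $X_1$ have law $p^{-1}e^{-x}\eta(dx)$. Otherwise let $N=0$ and $Q>1$, in such a way that
\[
P(Y>t)=e^{-t}\,\tE\big[1-e^{-(\hX-t)^+}\big],\qquad t\ge0.
\]
The tail of $W$ is the unique bounded solution of $v(t)=P(Y>t)+\tE[e^{-\hX}v(t-\hX)]$, and $\min(1,e^{-t})$ solves this equation. So $W$ is exactly exponential, although $E[D\log^+D]=E[Q]=\infty$. Hence Theorem~\ref{T.Main} is false without a hypothesis on $Q$.
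\end{example}

\section{Proofs}\label{S.Proofs}

We begin with the random walk, then prove Theorems~\ref{T.Sharp} and \ref{T.Main}, and end with the results of Section~\ref{S.Beyond}. Replacing $(Q,C_i)$ by $(Q^\alpha,C_i^\alpha)$ multiplies $W$ and $V_n$ by $\alpha$, leaves $D$ unchanged, and changes $U$ and $J$ by bounded factors. We therefore take $\alpha=1$ from now on. Write
\[
\oF(t)=P(W>t),\quad f(t)=e^t\oF(t),\quad q(t)=e^tP(Y>t),\quad \eta*\phi(t)=\int\phi(t-x)\,\eta(dx).
\]
For measurable $v:\mathbb R\to[0,1]$ define
\[
Kv(t)=1-E\Big[1(Y\le t)\prod_i\big(1-v(t-X_i)\big)\Big].
\]
The operator $K$ is monotone. The functions $\oF_n(t)=P(R_n>e^t)$ satisfy $\oF_n=K\oF_{n-1}$, with $\oF_{-1}=0$, and they increase to $\oF=K\oF$.

Three elementary facts will be used repeatedly. If $p_i\in[0,1]$ and $\Sigma=\sum_ip_i<\infty$, then
\begin{equation}\label{eq:Prod}
\Sigma-\min(\Sigma,\Sigma^2)\le1-e^{-\Sigma}\le1-\prod_i(1-p_i)\le\min(1,\Sigma).
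\end{equation}
Since $\oF$ is nonincreasing,
\begin{equation}\label{eq:Mono}
e^{-h}f(t+h)\le\frac1h\int_t^{t+h}f(s)\,ds\le e^hf(t),\qquad h>0.
\end{equation}
Finally, let $M=\sup_{\bfi}S_{\bfi}$. On $\{M>t\}$, the subtree rooted at the $\prec$-first node with $S_{\bfi}>t$ is a copy of the whole tree, so
\begin{equation}\label{eq:Super}
\oF(t+s)\ge P(M>t)\,\oF(s),\qquad t\ge0,\ s\in\mathbb R.
\end{equation}

\subsection{The random walk killed above a level}

In this subsection and the next, $E[D]=1$.

\begin{proof}[Proof of Lemma~\ref{L.Explicit}]
Since $C_i\le D$, we have $\tE[\varphi(\hX^+)]\le E[D\varphi(\log^+D)]$ for every nondecreasing $\varphi\ge0$. Under Assumption~\ref{A.D}, $\eta_+$ is proper and \eqref{eq:WH} gives
\begin{equation}\label{eq:muplus}
\mu_+=\int_0^\infty\eta(x,\infty)U(x)\,dx\le\tE[\hX^+U(\hX^+)]<\infty .
\end{equation}
Then $\tE[\hX^+]\le\mu_+$, and because the walk does not drift to $-\infty$, the strong law yields $\tE|\hX|<\infty$ and $\mu\ge0$. Conversely, \eqref{eq:Crit} implies $\limsup_n V_n=\infty$, and it too implies $\mu_+<\infty$. For $\mu>0$ this is Wald's identity. For $\mu=0$ it is Chow's theorem \cite{Chow}, which states that a nondegenerate centered walk has $\mu_+<\infty$ if and only if $\tE[\hX^+J(\hX^+)]<\infty$.

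It remains to show that $U\asymp J$ when $\mu_+<\infty$. If $\mu>0$, then $1\le U\le\tE[T_0]<\infty$ and $1/\tE[\hX^+]\le J\le1/\mu$. If $\mu=0$, let $\chi\ge0$ be the size of the first weak descending ladder step. The dual of \eqref{eq:WH} is $\tP(\chi>y)=\tE[U_+([0,\hX^--y))]$, and $U_+([0,z))\asymp1+z$ for $z>0$ by the elementary renewal theorem. Integrating over $y\in(0,x)$,
\[
\tE[\chi\wedge x]\asymp\tE[(1+\hX^-)(\hX^-\wedge x)]\asymp x/J(x),\qquad x\ge1.
\]
Erickson's inequality \cite[Lemma 1]{Eri}, namely $x\le U(x)\tE[\chi\wedge x]\le2x$, gives $U\asymp J$ on $[1,\infty)$. On $[0,1]$ both functions are bounded away from $0$ and $\infty$.
\end{proof}

For measurable $z\ge0$ on $[0,\infty)$, bounded measurable $\phi\ge0$ on $(-\infty,0)$, and $t\ge0$, put
\[
Gz(t)=\tE\Big[\sum_{n<T_t}z(t-V_n)\Big],\quad \br z=\int_0^\infty z(x)U(x)\,dx,\quad \phi^\circ(t)=\tE[\phi(t-\hX);\hX>t].
\]
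The next lemma collects the renewal theory that we need. Working with local averages spares us any check of direct Riemann integrability.

\begin{lemma}\label{L.Green}
\begin{enumerate}[(a)]
\item If $\br z<\infty$ or $\mu_+<\infty$, then $h^{-1}\int_t^{t+h}Gz(s)\,ds\to\br z/\mu_+$ as $t\to\infty$, for every $h>0$.
\item $G\phi^\circ(t)=\tE[\phi(t-V_{T_t});T_t<\infty]$ and $\br{\phi^\circ}=\int_0^\infty\phi(-x)\eta_+(x,\infty)\,dx$.
\item Let $\eta_+$ be proper, let $\phi\ge0$ be bounded on $\mathbb R$, and let $z_1,z_2\ge0$. If $\phi+z_1\ge\eta*\phi+z_2$ on $[0,\infty)$, then $\phi+Gz_1\ge G\phi^\circ+Gz_2$ on $[0,\infty)$. Equality in the hypothesis gives equality in the conclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $(V_0,\dots,V_n)$ at the first time it attains its maximum. This gives $Gz(t)=\int_{[0,t]}\check z(t-s)U_+(ds)$, where $\check z(x)=\int z(x+y)U(dy)$ and $\int_0^\infty\check z=\br z$. Hence
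\[
\int_t^{t+h}Gz(s)\,ds=\int_0^\infty\check z(x)\,U_+([t-x,t-x+h])\,dx .
\]
The function $s\mapsto U_+([s,s+h])$ is bounded. It tends to $h/\mu_+$ by Blackwell's theorem, or because $U_+$ is finite in the defective case. Part (a) follows by dominated convergence if $\br z<\infty$, and by Fatou's lemma otherwise.

Part (b) follows by summing over the value of $T_t$, and from \eqref{eq:WH} and Fubini's theorem. For (c), induction on $n$ gives
\[
\phi(t)+\tE\Big[\sum_{k<T_t\wedge n}z_1(t-V_k)\Big]\ge\tE[\phi(t-V_{T_t\wedge n})]+\tE\Big[\sum_{k<T_t\wedge n}z_2(t-V_k)\Big].
\]
Let $n\to\infty$, using $T_t<\infty$ a.s.\ and (b).
\end{proof}

\subsection{Proofs of Theorems~\ref{T.Sharp} and \ref{T.Main}}

Let $Z_t$ be the number of nodes with $S_{\bfi}>t$ all of whose strict ancestors lie in $(-\infty,t]$. Thus $Z_t=1$ for $t<0$. Put $b(x)=\tE[e^{x-\hX};\hX>x]$. By \eqref{eq:MTO} and Lemma~\ref{L.Green}(b),
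\begin{equation}\label{eq:Zt}
e^tE[Z_t]=Gb(t)\le1\quad(t\ge0),\qquad \br b=\int_0^\infty e^{-x}\eta_+(x,\infty)\,dx\le1.
\end{equation}
Also, $\br q=E[\int_0^{Y^+}e^xU(x)\,dx]$ lies between $\frac12E[QU(Y-1);Y>1]$ and $E[QU(\log^+Q)]$. So Assumption~\ref{A.Q} is equivalent to $\br q<\infty$.

When $f$ is bounded, the equation $\oF=K\oF$ can be written as
\begin{equation}\label{eq:Poisson}
f+g=\eta*f+q,\qquad g(t)=e^tE\Big[\sum_{i\ge0}p_i-1+\prod_{i\ge0}(1-p_i)\Big],
\end{equation}
where $p_0=1(Y>t)$ and $p_i=\oF(t-X_i)$ for the children $i$ of the root. The expression in brackets is nonnegative and nondecreasing in each $p_i$. We first show that the limit exists with no condition on $D$.

\begin{lemma}\label{L.Limit}
Under Assumption~\ref{A.Q}, $f$ is bounded and has a limit $H$ at infinity. If $\mu_+=\infty$, then $H=0$. Otherwise $\br g<\infty$ and $\mu_+H=\br{f^\circ}+\br q-\br g$.
\end{lemma}

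\begin{proof}
Let $t\ge0$. If $W>t$, then either $Z_t\ge1$, or $S_{\bfi}+Y_{\bfi}>t$ for some node whose whole path, endpoint included, stays in $(-\infty,t]$. A union bound, \eqref{eq:MTO} and \eqref{eq:Zt} give $f\le G(b+q)$ on $[0,\infty)$. By Lemma~\ref{L.Green}(a) and \eqref{eq:Mono}, $\limsup f\le\br{b+q}/\mu_+$. As $f(t)\le e^t$, the function $f$ is bounded, and it tends to $0$ if $\mu_+=\infty$.

If $\mu_+<\infty$, Lemma~\ref{L.Green}(c) applied to \eqref{eq:Poisson} gives $f+Gg=G(f^\circ+q)$, where $f^\circ\le b$. Lemma~\ref{L.Green}(a) now shows that $\br g<\infty$ and that $h^{-1}\int_t^{t+h}f\to(\br{f^\circ}+\br q-\br g)/\mu_+$ for every $h>0$. Let $h\downarrow0$ in \eqref{eq:Mono}.
\end{proof}

The formula for $H$ does not reveal its sign. To get a lower bound, we keep each of the $Z_t$ nodes only with a small probability $a$. The linear part of the resulting equation is of order $a$, and Assumption~\ref{A.D} is exactly what makes the nonlinear part $o(a)$. Define
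\[
z_a(x)=E[D\min(1,aDe^{-x})],\qquad a>0.
\]

\begin{lemma}\label{L.Thin}
Under Assumption~\ref{A.D}, $\br{z_a}<\infty$ for all $a>0$, and $\liminf_{t\to\infty}e^tP(M>t)>0$.
\end{lemma}

\begin{proof}
With $L=\log^+(aD)$, the monotonicity and subadditivity of $U$ give
\[
\int_0^\infty\min(1,aDe^{-x})U(x)\,dx\le LU(L)+\int_0^\infty e^{-s}\big(U(L)+U(s)\big)\,ds .
\]
Hence $\br{z_a}<\infty$, and $\br{z_a}\to0$ as $a\downarrow0$ by dominated convergence. Since $\br b>0$, we can fix $a\in(0,1)$ with $\br{z_a}<\br b$.

Let $p(t)=E[1-(1-a)^{Z_t}]$ and $\phi(t)=e^tp(t)/a$. For $t<0$ we have $\phi(t)=e^t$, so $\phi^\circ=b$. Since $p(t)\le aE[Z_t]$, \eqref{eq:Zt} gives $\phi\le1$ on $\mathbb R$. For $t\ge0$, the branching property gives $p(t)=1-E[\prod_i(1-p(t-X_i))]$, and here $\Sigma=\sum_ip(t-X_i)\le aDe^{-t}$. By \eqref{eq:Prod}, $\phi+z_a\ge\eta*\phi$ on $[0,\infty)$. Lemma~\ref{L.Green}(c) yields $\phi+Gz_a\ge Gb$, and therefore
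\[
\liminf_{t\to\infty}\int_t^{t+1}\phi(s)\,ds\ge\frac{\br b-\br{z_a}}{\mu_+}>0,
\]
where $\mu_+<\infty$ by Lemma~\ref{L.Explicit}. Finally, $p(s)\le P(M>t)$ for $s\ge t$, so the integral is at most $a^{-1}e^{t+1}P(M>t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Sharp}]
Under Assumption~\ref{A.D}, Lemma~\ref{L.Thin} and \eqref{eq:Super} provide $c_0>0$ such that
\begin{equation}\label{eq:Harnack}
\liminf_{t\to\infty}f(t)\ge c_0\sup_{s\in\mathbb R}f(s)>0 .
\end{equation}

(a) The limit exists by Lemma~\ref{L.Limit}, and \eqref{eq:Harnack} shows that Assumption~\ref{A.D} is sufficient for $H>0$. Conversely, let $H>0$. Then $\mu_+<\infty$, so $\limsup_nV_n=\infty$, and $\br g<\infty$. Moreover $f\ge c$ on $[0,\infty)$ for some $c>0$, so that $p_i\ge cC_ie^{-t}$ whenever $X_i\le t$. The bracket in \eqref{eq:Poisson} is at least $(\sum_{i\ge1}p_i-1)^+$. Hence, for $t\ge0$,
\[
g(t)\ge E\Big[\Big(c\sum_iC_i1(X_i\le t)-e^t\Big)^+\Big]\ge E[(cD-e^t)^+]-c\,\eta(t,\infty).
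\]
Multiply by $U(t)$ and integrate, using the identity in \eqref{eq:muplus} and the bound $(cD-e^t)^+\ge\frac{cD}2\,1(e^t<cD/2)$. We get
\[
\frac c2\,E\Big[D\int_0^{\log^+(cD/2)}U(t)\,dt\Big]\le\br g+c\mu_+<\infty .
\]
By subadditivity, $\int_0^xU\ge\frac x2U(x/2)\ge\frac x4U(x)$, and Assumption~\ref{A.D} follows.

(b) By \eqref{eq:Harnack}, either $f\to\infty$ or $f\le B$ for some constant $B$. We show that the second alternative forces $\br q<\infty$. Let $\Sigma=\sum_{i\ge1}p_i\le BDe^{-t}$. By \eqref{eq:Prod},
\begin{align*}
1-1(Y\le t)\prod_{i\ge1}(1-p_i)&\ge\Sigma-\min(\Sigma,\Sigma^2)+1(Y>t)(1-\Sigma)^+\\
&\ge\Sigma-3\min(\Sigma,\Sigma^2)+\tfrac12 1(Y>t),
\end{align*}
where the last step is checked separately for $\Sigma\le1/2$ and $\Sigma>1/2$. Taking expectations, $f+3Bz_B\ge\eta*f+q/2$. Thus $Gq\le2B+6B\,Gz_B$ by Lemma~\ref{L.Green}(c), and $\br q<\infty$ by Lemmas~\ref{L.Green}(a) and \ref{L.Thin}.

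(c) Let $f_n(t)=e^t\oF_n(t)$, and define $g_n$ as in \eqref{eq:Poisson} with $\oF_n$ in place of $\oF$. Then $f_n\uparrow f$, $g_n\uparrow g$, and
\begin{equation}\label{eq:fn}
f_n=\eta*f_{n-1}+q-g_{n-1}.
\end{equation}
Put $w_n=f_{n-1}^\circ+q-g_{n-1}$ and $w=f^\circ+q-g$. Then $w_n\to w$ pointwise on $[0,\infty)$ and $|w_n|\le b+q+g$. Iterating \eqref{eq:fn} gives $f_n(t)=\sum_{k=0}^n\tE[w_{n-k}(t-V_k);k<T_t]$ for $t\ge0$, whence
\[
\int_0^\infty f_n(t)\,dt=\int_0^\infty\sum_{k=0}^nw_{n-k}(x)\nu_k(x)\,dx,\qquad \nu_k(x)=\tP\Big(\max_{j\le k}V_j-V_k\le x\Big).
\]
Let $s_n$ be the expected number of strict ascending ladder epochs in $\{0,\dots,n\}$, counting $0$. Then $s_n\uparrow\infty$ and $0\le s_n-s_{n-l}\le l$. Splitting at the first time of the maximum,
\[
\sum_{k=0}^n\nu_k(x)=\sum_{l=0}^ns_{n-l}\,\tP(l<T_0,\,-V_l\le x).
\]
So $s_n^{-1}\sum_{k\le n}\nu_k(x)$ is at most $U(x)$ and converges to $U(x)$. Since $\nu_k\le1$, any fixed number of terms is negligible, and $s_n^{-1}\sum_{k\le n}w_{n-k}(x)\nu_k(x)\to w(x)U(x)$. By dominated convergence and Lemma~\ref{L.Limit}, $s_n^{-1}\int_0^\infty f_n\to\mu_+H$. As $E[R_n]=\int_{\mathbb R}f_n$ and $\int_{-\infty}^0f_n\le1$, we conclude that $E[R_n]/s_n\to\mu_+H$.

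The same argument applies to $\tP(T_t\le n)$ in place of $f_n(t)$, with $w_0=0$ and $w_n(x)=\eta(x,\infty)$ for $n\ge1$. By \eqref{eq:muplus} it gives $\tE[\max_{k\le n}V_k]/s_n\to\mu_+$, which proves the first formula.

Integrating \eqref{eq:fn} over $\mathbb R$ shows that $E[R_n-R_{n-1}]=E[Q]-\int g_{n-1}$ is nonincreasing in $n$. If $\mu>0$, then $\tE[\max_{k\le n}V_k]\sim\mu n$, so these differences have Ces\`aro limit $\mu H$. They therefore decrease to $\mu H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
When $E[D]=1$, Assumption~\ref{A.Q} holds because $U$ grows at most linearly. In view of Theorem~\ref{T.Sharp}(a) and Lemma~\ref{L.Explicit}, we only need to show that (i) implies $E[D]=1$.

Assume (i). Fix $m$, and let $\Sigma_m$ be the sum of $\oF(t-X_i)$ over the children $i\le m$ with $|X_i|\le m$. Then $\Sigma_m\le m\oF(t-m)\to0$, so \eqref{eq:Prod} gives $\oF(t)\ge(1-o(1))E[\Sigma_m]$. Hence
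\[
\liminf f\ge E\Big[\sum_{i\le m}C_i1(|X_i|\le m)\Big]\liminf f ,
\]
and letting $m\to\infty$ yields $E[D]\le1$. On the other hand, $f\le\eta*f+q$, where $f$ is bounded and $q(t)\to0$. So $\limsup f\le E[D]\limsup f$, and $E[D]\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Exact}}

We work under the hypotheses of part (a), and reduce (b) to (a) at the end. Let $\rho(s)=E[\sum_iC_i^s]$ and $\gamma=1-\beta$. Since $\rho$ is convex, $\mu>0$ and $\rho<1$ on $[\beta,1)$. Fix $0<\delta<\min(\gamma,\epsilon)$. Then $\rho_0:=\max_{[\beta,\beta+\delta]}\rho<1$, and $\tE[|\hX|^ke^{\delta\hX^+}]<\infty$ for every $k\ge0$. Define a random variable $\Lambda$ jointly with $\hX$ by
\[
\tE[\varphi(\hX,\Lambda)]=E\Big[\sum_iC_i\,\varphi(X_i,\log D)\Big],
\]
and put $\Gamma(u)=\tP(\Lambda>u)=E[D;D>e^u]$.

With $\lambda=1+\theta$, equation \eqref{eq:Trunc} reads $\tE[e^{\theta\hX};\Lambda\le u]=1$. The left side is finite and convex in $\theta\ge0$, since $\hX\le\Lambda$. At $\theta=0$ it equals $1-\Gamma(u)$, and its slope there is at least $\mu/2$ for large $u$. So there is a unique root $\theta(u)\ge0$, it is nonincreasing in $u$, and
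\begin{equation}\label{eq:theta}
\theta(u)\le2\Gamma(u)/\mu .
\end{equation}
Changing $u_0$ only translates $\ell$, which changes $c$. We may thus assume that $\theta(u_0)\le\delta$.

Extend $\ell$ by $\ell(t)=u_0$ for $t<0$. For $t\in\mathbb R$ set
\[
y(t)=e^{-\ell(t)},\quad \theta_t=\theta(\ell(t)),\quad k_t=e^{\theta_t\hX}1(\Lambda\le\ell(t)),\quad \pi_tr=\tE[k_t\,r(t-\hX)].
\]
Since $\tE[k_t]=1$, the operators $\pi_t$ form a Markov kernel. We have $\ell(t)=u_0+\int_0^t(1+\theta_s)\,ds$ for $t\ge0$, and consequently
\begin{equation}\label{eq:ratio}
y(t-x)\le y(t)\,e^{x+\delta x^+},\qquad t\ge0,\ x\in\mathbb R .
\end{equation}
The key step is that, after division by $y$, the nonlinear operator $K$ agrees with this kernel up to a summable error.

\begin{lemma}\label{L.Linear}
There is a function $\omega\ge0$ on $[0,\infty)$, with $\omega_n:=\sup_{[n,n+1]}\omega$ summable over $n\ge0$, that has the following property. If $v:\mathbb R\to[0,1]$ is measurable and $r=v/y\le B$ on $\mathbb R$, then
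\[
-B(1\vee B)\,\omega(t)\le\frac{Kv(t)}{y(t)}-\pi_tr\le(1\vee B)\,\omega(t),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $D^\sharp=\sum_iC_ie^{\delta X_i^+}\ge D$, and take $\omega=\omega^{(1)}+\omega^{(2)}+\omega^{(3)}$, where
\begin{align*}
\omega^{(1)}(t)&=\tE\big|e^{-\hX}y(t-\hX)/y(t)-e^{\theta_t\hX}\big|,\\
\omega^{(2)}(t)&=\big(P(Y>t)+P(y(t)D>1)\big)/y(t),\\
\omega^{(3)}(t)&=E\big[D^\sharp\min(1,y(t)D^\sharp);\ y(t)D\le1\big].
\end{align*}
Put $\Sigma=\sum_iv(t-X_i)$. By the definition of $(\hX,\Lambda)$, the quantity $E[\Sigma;y(t)D\le1]/y(t)$ differs from $\pi_tr$ by at most $B\omega^{(1)}(t)$. By \eqref{eq:Prod},
\[
E[\Sigma-\min(\Sigma,\Sigma^2);y(t)D\le1]\le Kv(t)\le E[\Sigma;y(t)D\le1]+y(t)\omega^{(2)}(t).
\]
Since $\Sigma\le By(t)D^\sharp$ by \eqref{eq:ratio}, both inequalities of the lemma follow.

It remains to check summability. We use that $1\le\ell(n+1)-\ell(n)\le2$ for $n\ge0$. If $\hX\le t$, the first term inside $\omega^{(1)}$ equals $\exp(\int_{t-\hX}^t\theta_s\,ds)$. As $\theta_s$ is monotone,
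\[
\omega^{(1)}(t)\le\tE\Big[e^{\delta\hX^+}\Big(|\hX|\,|\theta_{t-\hX}-\theta_t|+1(\hX>t)\Big)\Big].
\]
The total variation of $s\mapsto\theta_s$ is at most $\delta$, so $\sum_n\sup_{t\in[n,n+1]}|\theta_{t-x}-\theta_t|\le\delta(2|x|+2)$. This settles $\omega^{(1)}$.

In $\omega^{(2)}$, the first term is $O(e^{-(\epsilon-\delta)t})$ by Markov's inequality. On $[n,n+1]$ the second term is at most $e^2e^{\ell(n)}P(D>e^{\ell(n)})$, and $\sum_ne^{\ell(n)}1(e^{\ell(n)}<D)\le2D$.

On $[n,n+1]$ we have $\omega^{(3)}\le E[D^\sharp\min(1,y(n)D^\sharp);y(n)D\le e^2]$. Suppose $D>0$. The terms $y(n)D^\sharp$ that do not exceed $1$ sum to at most $2$, and at most $3+\log(D^\sharp/D)$ values of $n$ satisfy $1/D^\sharp<y(n)\le e^2/D$. The sum of the suprema is thus at most $E[D^\sharp(5+\log(D^\sharp/D));D>0]$. This is finite, because Jensen's inequality for $x\log x$, with weights $C_i/D$, gives
\[
D^\sharp\log(D^\sharp/D)\le\delta\sum_iC_iX_i^+e^{\delta X_i^+}. \qedhere
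\]
\end{proof}

Next we absorb the error into a bounded corrector, and obtain a supersolution and a subsolution that are both of order $y$.

\begin{lemma}\label{L.Bounds}
The ratio $\oF/y$ is bounded on $\mathbb R$, and $\liminf_{t\to\infty}\oF(t)/y(t)>0$.
\end{lemma}

\begin{proof}
Let $\phi_n(t)=\min(1,e^{\gamma(t-n-1)})$. Since $\tE[k_te^{-\gamma\hX}]\le\rho(\beta+\theta_t)\le\rho_0$, we have $\pi_t\phi_n\le\min(1,\rho_0e^{\gamma(t-n-1)})$. So $\phi_n(t)-\pi_t\phi_n$ is nonnegative, and it is at least $(1-\rho_0)e^{-\gamma}$ for $t\in[n,n+1]$. Put
\[
\Psi=\frac{2e^\gamma}{1-\rho_0}\sum_{n\ge n_0}\omega_n\phi_n,
\]
with $n_0\ge0$ so large that $\Psi\le1/2$. Then $\Psi(t)-\pi_t\Psi\ge2\omega(t)$ for $t\ge n_0$.

For the upper bound, let $B=1/y(n_0)\ge1$ and $v_+=\min(1,By(1+\Psi))$, so that $v_+=1$ on $(-\infty,n_0]$. For $t\ge n_0$, Lemma~\ref{L.Linear} gives
\[
Kv_+(t)/y(t)\le B(1+\pi_t\Psi)+2B\omega(t)\le B(1+\Psi(t)).
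\]
Thus $Kv_+\le v_+$ on $\mathbb R$. By induction $\oF_n\le v_+$ for all $n$, and so $\oF\le v_+\le2By$.

For the lower bound, note that $\mu>0$ implies $P(M>t)>0$ for all $t$. Hence $a:=\oF(n_0)>0$ by \eqref{eq:Super}. Let $v_-=ay(1-\Psi)$, so that $v_-\le a\le\oF$ on $(-\infty,n_0]$. For $t\ge n_0$, Lemma~\ref{L.Linear} gives
\[
Kv_-(t)/y(t)\ge a(1-\pi_t\Psi)-a\omega(t)\ge a(1-\Psi(t)).
\]
The function $d=(v_--\oF)^+$ vanishes on $(-\infty,n_0]$, and for $t\ge n_0$ it satisfies
\[
d(t)\le\big(Kv_-(t)-K\oF(t)\big)^+\le E\Big[\sum_id(t-X_i)\Big].
\]
The norm $\|d\|=\sup_te^{\beta t}d(t)$ is finite because $y(t)\le e^{-t}$ for $t\ge0$, and we have just shown that $\|d\|\le\rho(\beta)\|d\|$. So $d=0$ and $\oF\ge ay/2$.
\end{proof}

To pass from bounds to convergence we use Wiener's Tauberian theorem \cite[Chapter II]{Kor}. It states that if $r$ is bounded and measurable, $\kappa\in L^1(\mathbb R)$ has a Fourier transform without real zeros, and $\kappa*r(t)\to c\int\kappa$ as $t\to\infty$, then $\kappa'*r(t)\to c\int\kappa'$ for every $\kappa'\in L^1(\mathbb R)$.

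\begin{proof}[Proof of Theorem~\ref{T.Exact}]
(a) Let $r=\oF/y$. By Lemmas~\ref{L.Linear} and \ref{L.Bounds}, $r$ is bounded and $t\mapsto r(t)-\pi_tr$ is integrable on $[0,\infty)$. Since $\tE[k_t]=1$,
\[
r(t)-\pi_tr=\tE\big[k_tr(t)-k_{t-\hX}r(t-\hX)\big]+\tE\big[(k_{t-\hX}-k_t)r(t-\hX)\big].
\]
For fixed $(\hX,\Lambda)$, the function $t\mapsto k_t$ is a product of two monotone factors and has total variation at most $2e^{\delta\hX^+}$. Hence $\int|k_{t-\hX}-k_t|\,dt\le2|\hX|e^{\delta\hX^+}$, and the second expectation is integrable in $t$. The first one is therefore integrable too. Its integral over $[0,T]$ is
\[
\tE\Big[\int_{T-\hX}^Tk_tr(t)\,dt\Big]-\tE\Big[\int_{-\hX}^0k_tr(t)\,dt\Big],
\]
with oriented integrals, and this converges as $T\to\infty$. Now $k_t\to1$ a.s.\ and $k_t\le e^{\delta\hX^+}$, so by dominated convergence
\[
\tE\Big[\int_{T-\hX}^Tr(t)\,dt\Big]=\kappa*r(T)
\]
converges as well, say to $c\mu$. Here $\kappa(x)=\tP(\hX>x)$ for $x\ge0$ and $\kappa(x)=-\tP(\hX\le x)$ for $x<0$.

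The Fourier transform of $\kappa$ equals $\mu>0$ at the origin and $(\tE[e^{\mathrm i\xi\hX}]-1)/(\mathrm i\xi)$ at $\xi\ne0$. It has no zeros because $\eta$ is non-arithmetic. Wiener's theorem gives $h^{-1}\int_t^{t+h}r\to c$ for every $h>0$. Since $r(s)\le e^{2(s-t)}r(t)$ for $s\ge t$, letting $h\downarrow0$ as in \eqref{eq:Mono} shows that $r(t)\to c$. By Lemma~\ref{L.Bounds}, $0<c<\infty$.

(b) The subtrees rooted at the nodes of $\mathcal L$ are independent copies of the whole tree, independent of $\boldsymbol\psi^*$. If we repeat the construction inside them, each node of $\mathcal T$ falls into exactly one copy of $\mathcal B$. Hence $R$ is also the endogenous solution associated with $\boldsymbol\psi^*$.

We check the hypotheses of (a) for $\boldsymbol\psi^*$. By \eqref{eq:MTO}, its measure $\eta$ is $\eta_+$, which is non-arithmetic and proper since $\mu\ge0$. Its weights exceed $1$, so $E[\sum_{\bfi\in\mathcal L}\Pi_{\bfi}^\beta]<1$ for every $\beta\in(0,1)$. Finally, by \eqref{eq:MTO} and \eqref{eq:WH},
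\[
E\Big[\sum_{\bfi\in\mathcal L}\Pi_{\bfi}^{1+\epsilon}\Big]\le\tE[e^{\epsilon\hX}]\int e^{-\epsilon x}U(dx),\qquad
E[(Q^*)^{1+\epsilon}]\le E[Q^{1+\epsilon}]\int e^{-\epsilon x}U(dx),
\]
and both are finite. So (a) applies. Regular variation follows from $\ell(t+x)-\ell(t)\to x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Expand}]
For $\theta=\theta(u)$ we have
\[
\Gamma(u)=\tE[e^{\theta\hX}-1;\Lambda\le u]=\theta\big(\mu-\tE[\hX;\Lambda>u]\big)+O(\theta^2).
\]
H\"older's inequality gives $\tE[|\hX|;\Lambda>u]=O(\Gamma(u)^s)$ for every $s\in(0,1)$. Together with \eqref{eq:theta}, this yields
\[
\ell(t)-t=u_0+\int_{u_0}^{\ell(t)}\frac{\theta(u)}{1+\theta(u)}\,du=u_0+\int_{u_0}^{\ell(t)}\Big(\frac{\Gamma(u)}\mu+O\big(\Gamma(u)^{1+s}\big)\Big)du .
\]
Now $I(t)=\int_0^t\Gamma$ is concave and $\ell(t)\sim t$, so $I(\ell(t))\sim I(t)$. If $I(\infty)=\infty$, it follows that $\ell(t)-t\sim I(t)/\mu$, which is the first claim.

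For the second claim we may assume $p<1$. Then $\Gamma(u)=O(u^{-p})$, so $\Gamma^{1+s}$ is integrable for $s$ close to $1$, and $\ell(t)-t-I(\ell(t))/\mu$ converges. Moreover,
\[
0\le I(\ell(t))-I(t)\le\Gamma(t)(\ell(t)-t)=O(t^{1-2p})\to0 .
\]
Theorem~\ref{T.Exact}(a) completes the proof.
\end{proof}

\end{document}
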